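\documentclass[12pt,a4paper]{article}
\usepackage{amsmath,amsfonts,amssymb}
\usepackage{cite}
\usepackage{times}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\half}{\tfrac{1}{2}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hc}{H_0({\rm curl})}

\begin{document}

\title{Non-proper gauge degrees of freedom and the area law for curved and rough vacuum capacitors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{center}
\begin{minipage}{.9\textwidth}
\textsc{Abstract}. Between flat conducting plates, non-proper gauge
degrees of freedom give the photon gas an entropy
$3\zeta(3)\cA/2\pi\beta^2$ proportional to the area. The fate of this
result for plates of other shapes is determined. Whenever the
electrostatic field has no zeros, the relevant degrees of freedom are
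the Wilson lines along its field lines. They form a scalar field on
one plate, whose spectrum bounds that of the photons from both sides
with explicit constants. For a thin capacitor built on any closed
surface, with any smooth gap profile, this yields the area law
together with its logarithmic and constant corrections. For periodic
plates of arbitrary amplitude and topology, the low temperature
entropy is $\nu$ times the flat one, with $1\leq\nu\leq CV/\cA^2$ in
terms of capacity and volume. The value $\nu=1$ occurs only for flat
plates, and every larger value is realized.
\end{minipage}
\end{center}

\tableofcontents

\section{Introduction}

A microscopic account of black hole entropy has to explain why it
scales with an area and what fixes the coefficient. Barnich
\cite{Barnich} has proposed the charged vacuum capacitor as a model in
which such questions can be answered. For flat plates of area $\cA$,
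he showed that the boundary conditions turn certain gauge modes into a
physical massless scalar in $2+1$ dimensions. Its zero mode produces
the Gibbons-Hawking term \cite{GH} in the partition function, and its
oscillators contribute
\begin{equation}
\ln Z'_{\rm flat}=\frac{\zeta(3)}{2\pi}\frac{\cA}{\beta^2},\qquad
S'_{\rm flat}=\frac{3\zeta(3)}{2\pi}\frac{\cA}{\beta^2}.
\label{flat}
\end{equation}
These are the leading thermal terms when $\beta$ is large compared to
the gap. The derivation rests on a Fourier expansion across the gap,
and even the spherical capacitor was left open. Later work has
refined the analysis \cite{BB}, established modular properties
\cite{AB} and included gravitons \cite{ABB}, always for flat plates.

For other shapes, the closest results we know of are the following.
Ferraresso and Provenzano \cite{FP} proved that, in a shell of
constant thickness $\ve$ around a surface, each fixed Maxwell
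eigenvalue tends to the corresponding Laplace eigenvalue of the
surface, with an error $O(\ve)$. Teo \cite{Teo} expanded the
interaction free energy of concentric spheres for $\beta$ larger than
the radius and for $\beta$ smaller than the gap, that is, on either
side of the range where an area law holds. Two-dimensional wave
equations for gaps of varying height are used as approximations for
the Earth-ionosphere cavity \cite{MT}, and effective indices have been
computed for particular textured plates \cite{FV}. The role of the
capacity in thermal Casimir problems is discussed in \cite{FLM}, and
Maxwell zero modes on general spaces in \cite{DW}.

The approach taken here is to replace the direction normal to the
plates by the electrostatic field of the capacitor itself. Three
results follow. (i) If this field has no zeros, the non-proper gauge
degrees of freedom are the Wilson lines along its field lines. Their
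frequencies bound the photon frequencies from above and, up to an
explicit factor, from below, see \eqref{main}. No small parameter or
symmetry is needed, and for flat plates the bounds coincide. (ii) For
a thin capacitor with any closed shape and smooth gap profile, this
determines all frequencies up to the first transverse excitation with
the optimal relative error $O(\ve^2)$. The partition function is then
obtained up to terms that tend to zero, see \eqref{curved}. (iii) For
periodic plates of any shape, an area law holds with an explicit
coefficient, see \eqref{rough}. The flat value \eqref{flat} is the
minimum of this coefficient and is attained only by flat plates, see
\eqref{bounds}. The lower bound extends to thin capacitors that are
both curved and rough, without periodicity. To our knowledge, these
statements are new.

The plan is as follows. Section \ref{sec:thermo} sets up the partition
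function and separates the charged zero mode. Sections
\ref{sec:wilson}, \ref{sec:curved} and \ref{sec:rough} establish (i),
(ii) and (iii), respectively. Section \ref{sec:disc} comments on the
scope of the results. The electrostatics of thin gaps and the
estimates of thermal sums are given in two appendices.

\section{Thermodynamics of a general vacuum capacitor}
\label{sec:thermo}

By a capacitor, we mean a compact connected region $\Omega$ with
smooth boundary, in $\mathbb R^3$ or in $T^2\times\mathbb R$, whose
complement has two components, the conductors. In the second case, one
conductor contains the end $z\to-\infty$ and the other the end
$z\to+\infty$. Their surfaces are the plates $S_0$ and $S_1$, the
latter being the outer or upper one. Overhangs and handles are
allowed. The potential at unit voltage and the capacity are defined by
\begin{equation}
\Delta u=0,\quad u|_{S_0}=0,\quad u|_{S_1}=1,\qquad
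C=\int_\Omega d^3x\,|\nabla u|^2 .
\end{equation}
Vector fields are identified with one-forms, and $\|\cdot\|$ is the
$L^2(\Omega)$ norm.

The boundary conditions are those of \cite{Barnich,BB}. The tangential
part of $A$ vanishes on the plates. More precisely, $A$ belongs to
$\Hc$, the closure of the smooth fields with compact support in the
interior for the norm $(\|A\|^2+\|dA\|^2)^{1/2}$. Proper gauge
transformations are $A\to A+d\psi$ with $\psi\in H^1_0$, that is, with
$\psi$ vanishing on both plates. The reduced configuration space is
the orthogonal complement $\cT$ of $dH^1_0$ in $L^2$, which consists
of the divergence-free fields. With $\pi=-E\in\cT$, the Hamiltonian
and the charge on $S_1$ are
\begin{equation}
H=\half\|\pi\|^2+\half q(A),\qquad q(A)=\|dA\|^2,\qquad
Q=\int_\Omega d^3x\,\pi\cdot\nabla u .
\end{equation}

The space $X$ of fields in $\Hc$ with square integrable divergence is
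compactly embedded in $L^2$ \cite{Weber}. The form $q$ on $\cT$ thus
has discrete eigenvalues $\omega_0^2\leq\omega_1^2\leq\dots$. We will
also use the form
\begin{equation}
\|\nabla\times A\|^2+\|\nabla\cdot A\|^2,\qquad A\in X. \label{hodge}
\end{equation}
It is block diagonal for $L^2=\cT\oplus dH^1_0$, so that its
eigenvalues are the $\omega_j^2$ together with the Dirichlet
eigenvalues of $\Omega$.

There is exactly one zero mode. Indeed, let $A\in\cT\cap\Hc$ be
closed. Extend it by zero into the conductors and, in the toroidal
case, lift it to $\mathbb R^3$, where the conductors remain
connected. The extension is closed, and hence equal to $d\psi$ with
$\psi$ constant on each conductor. Choose $\psi=0$ on the first one,
which makes $\psi$ periodic in the toroidal case. If $\theta$ is its
value on the second, then $\psi-\theta u\in H^1_0$, and so
$A=\theta\,du$. This is a gauge transformation, but not a proper one.

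The momentum conjugate to $\theta$ is $Q$, and its Hamiltonian is
$Q^2/2C$. All other modes are oscillators that commute with $Q$. As in
\cite{Barnich}, the vacuum energy is omitted, since it does not affect
the entropy. If $\Delta\theta$ is the divergent range of $\theta$, a
Gaussian integral over $Q$ gives for
$Z={\rm Tr}\,e^{-\beta(\hat H-\mu\hat Q)}$
\begin{equation}
\ln Z(\beta,\mu)=\half\beta C\mu^2
+\half\ln\frac{C\Delta\theta^2}{2\pi\beta}+\ln Z'(\beta). \label{Z}
\end{equation}
The first term is the Gibbons-Hawking contribution. The oscillator
part and its entropy $S'=(1-\beta\partial_\beta)\ln Z'$ are
\begin{equation}
\ln Z'=\sum_{j\geq1}f(\beta\omega_j),\qquad
S'=\sum_{j\geq1}\sigma(\beta\omega_j),
\end{equation}
where $f(x)=-\ln(1-e^{-x})$ and $\sigma(x)=f(x)+x/(e^x-1)$. Both
functions are positive and decreasing. Up to this point the analysis
is standard. What remains is to find the degrees of freedom that
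dominate $Z'$.

\section{Non-proper gauge degrees of freedom as Wilson lines}
\label{sec:wilson}

\subsection{Field line coordinates}

Throughout this section, we assume that $\nabla u$ has no zeros in
$\Omega$. This holds if both plates are graphs over $T^2$. In that
case $\partial_zu$ is harmonic and positive on both plates by Hopf's
lemma, hence positive everywhere. The same argument applied to
$x\cdot\nabla u$ covers plates that are strictly star-shaped about a
common point.

The flow of $\nabla u/|\nabla u|^2$ identifies $\Omega$ with
$\Sigma\times[0,1]$, where $\Sigma=S_0$ and the second coordinate is
$u$. The metric becomes
\begin{equation}
ds^2=N^2du^2+g_u,\qquad N=|\nabla u|^{-1},
\end{equation}
with $g_u$ the metric of the equipotential surface. Laplace's equation
states that the measure
\begin{equation}
dm=N^{-1}\sqrt{\det g_u}\,d^2x
\end{equation}
is independent of $u$. It is the distribution of surface charge at
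unit voltage, and its total mass is $C$. The volume element is
$N^2du\,dm$.

Write $A=a\,du+\alpha$, with $\alpha$ a $u$-dependent one-form on
$\Sigma$. Then $dA=du\wedge b+d_\Sigma\alpha$, where
$b=\partial_u\alpha-d_\Sigma a$, and
\begin{align}
\|A\|^2&=\int_\Sigma dm\int_0^1du\,
\big(a^2+N^2|\alpha|^2_{g_u}\big),\label{norm}\\
q(A)&=\int_\Sigma dm\int_0^1du\,
\big(|b|^2_{g_u}+N^2|d_\Sigma\alpha|^2_{g_u}\big).\label{energy}
\end{align}

Two metrics on $\Sigma$ will be needed, the harmonic and the
arithmetic mean of the equipotential metrics,
\begin{equation}
\gamma^{-1}=\int_0^1du\,g_u^{-1},\qquad \bar g=\int_0^1du\,g_u .
\end{equation}
Let $\kappa\geq1$ be the smallest number such that
$\kappa^{-1}\gamma\leq g_u\leq\kappa\gamma$ everywhere, and set
\begin{equation}
\delta=\max_{\xi\in T^*\Sigma,\ \xi\neq0}
\Big(1-\frac{|\xi|^2_{\bar g}}{|\xi|^2_\gamma}\Big),\qquad
\Lambda=\frac{\pi}{\kappa\max N}. \label{constants}
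\end{equation}
Both constants are determined by electrostatics alone.

\subsection{Degrees of freedom and dynamics}

Consider the Wilson line along a field line, and the potential built
from a function $\phi$ on $\Sigma$,
\begin{equation}
WA=\int_0^1du\,a,\qquad J\phi=\phi\,du .
\end{equation}
By \eqref{norm}, $J$ is an isometry from $L^2(\Sigma,dm)$ into
$L^2(\Omega)$, and $W$ is its adjoint. Since $Wd\psi=0$ for
$\psi\in H^1_0$, the Wilson lines are invariant under proper gauge
transformations and $J\phi$ belongs to $\cT$. One thus has an
orthogonal decomposition
\begin{equation}
A=J\phi+A',\qquad \phi=WA,\qquad
A'\in\cT'=\{A\in\cT:WA=0\}. \label{split}
\end{equation}
The same decomposition of $\pi$ shows that $\phi$ and $p=W\pi$ are
canonically conjugate with respect to $dm$, and that they Poisson
commute with the primed variables. These are the non-proper gauge
degrees of freedom of the capacitor.

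Because $\alpha$ vanishes on the plates,
\begin{equation}
\int_0^1du\,b=-d_\Sigma WA. \label{stokes}
\end{equation}
This holds for smooth fields of compact support, and by continuity on
$\Hc$. Hence $W$ maps $\Hc$ continuously to $H^1(\Sigma)$. Conversely,
$J$ maps $H^1(\Sigma)$ to $\Hc$, since $\phi\,du$ is normal to the
plates. The decomposition \eqref{split} therefore preserves the domain
of $q$.

For $J\phi$, one has $b=-d_\Sigma\phi$ and $\alpha=0$. The Maxwell
action restricted to these fields is
\begin{equation}
S^{\rm NPG}=\frac12\int dt\int_\Sigma dm\,
\big(\dot\phi^2-\gamma^{ab}\partial_a\phi\,\partial_b\phi\big),
\qquad Q=\int_\Sigma dm\,p. \label{action}
\end{equation}
Electric charge generates the shift symmetry of this scalar, and
$\theta$ is the mean value of $\phi$. We denote by
$0=\lambda_0<\lambda_1\leq\dots$ its squared frequencies, that is, the
eigenvalues of $q(J\phi)$ on $L^2(\Sigma,dm)$.

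Unlike for flat plates, the two sectors are coupled by the magnetic
energy. We now show that $\delta$ controls the coupling and that
$\Lambda$ bounds the frequencies of the primed sector from below.

Let $b'$ be the field $b$ associated with $A'$, and let
$\xi=-d_\Sigma\phi$. By \eqref{stokes}, $b'$ has zero mean along each
field line. For any vector $v$ that does not depend on $u$, the
bilinear form associated with \eqref{energy} is thus
\begin{equation}
q(J\phi,A')=\int dm\int_0^1du\,g_u^{-1}(\xi,b')
=\int dm\int_0^1du\,g_u^{-1}(\xi-g_uv,b').
\end{equation}
The choice $v=\bar g^{-1}\xi$ gives
\begin{equation}
\int_0^1du\,|\xi-g_uv|^2_{g_u}
=|\xi|^2_\gamma-|\xi|^2_{\bar g}\leq\delta\,|\xi|^2_\gamma .
\end{equation}
In particular, $0\leq\delta<1$. The Cauchy-Schwarz inequality then
yields
\begin{equation}
|q(J\phi,A')|^2\leq\delta\,q(J\phi)\,q(A'). \label{angle}
\end{equation}

For the gap, take first a smooth $A$ of compact support and let
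$A'=A-JWA$. The function $\psi=\int_0^udu'\,(a-WA)$ vanishes on both
plates. The form $\tilde\alpha=A'-d\psi$ has no $du$ component,
vanishes at $u=0,1$, and satisfies $\partial_u\tilde\alpha=b'$. The
Poincar\'e inequality on $[0,1]$ gives, on each field line,
\begin{equation}
\int_0^1du\,N^2|\tilde\alpha|^2_{g_u}
\leq\frac{\kappa(\max N)^2}{\pi^2}\int_0^1du\,|b'|^2_\gamma
\leq\frac1{\Lambda^2}\int_0^1du\,|b'|^2_{g_u}.
\end{equation}
It follows that
$\inf_{\psi\in H^1_0}\|A'-d\psi\|^2\leq\Lambda^{-2}q(A')$, and this
inequality extends by continuity to all $A\in\Hc$. For $A'\in\cT'$,
the infimum equals $\|A'\|^2$, so that
\begin{equation}
q(A')\geq\Lambda^2\|A'\|^2. \label{gap}
\end{equation}

\subsection{Spectrum and partition function}

The passage from \eqref{angle} and \eqref{gap} to eigenvalues uses a
device familiar from two-level methods in numerical analysis
\cite{EV}. For $0<\eta<1$, \eqref{angle} implies
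\begin{equation}
q(J\phi+A')\geq(1-\delta/\eta)\,q(J\phi)+(1-\eta)\,q(A').
\end{equation}
Let $\eta>\delta$ and $j\geq1$. Take $\phi$ orthogonal to the first
$j$ scalar eigenfunctions, which imposes $j$ linear conditions on
$A$. The min-max principle and \eqref{gap} give
\begin{equation}
\omega_j^2\geq\min\big\{(1-\delta/\eta)\lambda_j,\
(1-\eta)\Lambda^2\big\}.
\end{equation}
If $\eta<1-\omega_j^2/\Lambda^2$, the second entry exceeds
$\omega_j^2$, and so $\omega_j^2\geq(1-\delta/\eta)\lambda_j$. This
last inequality is trivially true for $\eta\leq\delta$. We may thus
let $\eta$ increase to $1-\omega_j^2/\Lambda^2$. In the other
direction, the fields $J\phi$ are admissible trial fields. For every
capacitor whose electrostatic field has no zeros, we conclude that
\begin{equation}
\boxed{\ \Big(1-\frac{\delta\,\Lambda^2}{\Lambda^2-\omega_j^2}\Big)
\lambda_j\ \leq\ \omega_j^2\ \leq\ \lambda_j\ } \label{main}
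\end{equation}
The upper bound holds for all $j$, and the lower one whenever
$\omega_j<\Lambda$.

Let $F$ stand for $f$ or $\sigma$, and suppose that $\delta<\half$. At
all temperatures, \eqref{main} implies
\begin{multline}
\sum_{j\geq1}F\big(\beta\sqrt{\lambda_j}\big)
\leq\sum_{j\geq1}F(\beta\omega_j)\\
\leq\sum_{j\geq1}F\Big(\beta\sqrt{(1-2\delta)\lambda_j}\Big)
+\sum_{\omega_j>\Lambda/\sqrt2}F(\beta\omega_j). \label{sandwich}
\end{multline}

For flat plates at distance $d$, one has $dm=d^2x/d$, $\delta=0$ and
$\Lambda=\pi/d$. Then \eqref{action} is the action of \cite{Barnich},
after rescaling the field by $d$, and \eqref{main} is an equality.

For concentric spheres with radii $R_1$ and $R_2=R_1+d$, the potential
$u$ is linear in $1/r$ and $g_u$ is $r^2$ times the unit round
metric. The means of $r^2$ and $r^{-2}$ over $u$ are $R_1R_2$ and
$P/(3R_1^2R_2^2)$, where $P=R_1^2+R_1R_2+R_2^2$. Hence
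\begin{equation}
\lambda=\frac{P\,l(l+1)}{3R_1^2R_2^2},\qquad \delta=\frac{d^2}{P},
\qquad \Lambda\geq\frac{\pi R_1^3}{R_2^3\,d}, \label{sphere}
\end{equation}
with multiplicity $2l+1$.

\section{Curved vacuum capacitor}
\label{sec:curved}

Let $\Sigma$ now be any smooth closed connected surface in
$\mathbb R^3$, with metric $g$, unit normal $n$, area $\cA$ and Euler
number $\chi$. For a smooth positive function $h$ on $\Sigma$ and
small $\ve$, consider
\begin{equation}
\Omega_\ve=\{x+s\,n(x):\ x\in\Sigma,\ |s|\leq\half\ve h(x)\}.
\end{equation}
The plate $S_0$ is identified with $\Sigma$ by normal projection. In
this section, $c$ and the constants implied by $O(\cdot)$ depend on
$\Sigma$ and $h$, but not on $\ve$, $\beta$ or $j$.

It is shown in appendix \ref{app:thin} that $\nabla u$ has no zeros
and that
\begin{equation}
\begin{gathered}
\gamma=g+O(\ve^2),\qquad \bar g=g+O(\ve^2),\qquad
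dm=\big(1+O(\ve^2)\big)\frac{d\cA}{\ve h},\\
\delta=O(\ve^2),\qquad
\Lambda=\big(1+O(\ve)\big)\frac{\pi}{\ve\max h}.
\end{gathered}\label{thin}
\end{equation}
Let $\hat\lambda_j$ be the eigenvalues of the $\ve$-independent operator
\begin{equation}
L=-h\,\nabla^a\big(h^{-1}\nabla_a\big)\quad{\rm on}\quad
L^2(\Sigma,d\cA/h).
\end{equation}
Comparison of Rayleigh quotients gives
$\lambda_j=(1+O(\ve^2))\hat\lambda_j$ for all $j$. For any fixed
$\vartheta<1$, it then follows from \eqref{main} that
\begin{equation}
\omega_j^2=\big(1+O(\ve^2)\big)\hat\lambda_j\qquad{\rm whenever}\quad
\omega_j\leq\frac{\vartheta\pi}{\ve\max h}, \label{rate}
\end{equation}
with a constant that also depends on $\vartheta$. This range contains
of the order of $\ve^{-2}$ modes. The rate cannot be improved. Indeed,
for $R_{1,2}=R\mp\ve/2$ and fixed $l$, \eqref{main} and \eqref{sphere}
give $\omega^2\geq l(l+1)R^{-2}(1+\ve^2/4R^2+O(\ve^4))$.

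By appendix \ref{app:sums}, the last sum in \eqref{sandwich} is
$O(\beta^{-2}e^{-c\beta/\ve})$ for $\beta\geq\ve$. The two scalar sums
in \eqref{sandwich} lie between the thermal sums of $L$ at inverse
temperatures $\beta(1\pm O(\ve^2))$, whose expansion is
\eqref{mellin}. This change of temperature costs
$O(\ve^2/\beta^2)$. For $\ve\leq\beta\leq1$, the result is
\begin{equation}
\boxed{\begin{aligned}
\ln Z'&=\frac{\zeta(3)}{2\pi}\frac{\cA}{\beta^2}
-\zeta_L(0)\ln\beta-\half\ln{\det}'L+O(\mathcal R),\\
S'&=\frac{3\zeta(3)}{2\pi}\frac{\cA}{\beta^2}
-\zeta_L(0)(\ln\beta-1)-\half\ln{\det}'L+O(\mathcal R).
\end{aligned}} \label{curved}
\end{equation}
Here $\zeta_L(z)=\sum_{j\geq1}\hat\lambda_j^{-z}$,
$\ln{\det}'L=-\zeta_L'(0)$, and
\begin{equation}
\zeta_L(0)=\frac\chi6-1-\frac1{16\pi}\int_\Sigma d\cA\,|\nabla\ln h|^2,
\qquad
\mathcal R=\beta+\frac{\ve^2}{\beta^2}+\frac{e^{-c\beta/\ve}}{\beta^2}.
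\label{zeta0}
\end{equation}
The remainder tends to zero when $\beta\to0$ with
$\beta\geq c_1\ve\ln(1/\ve)$, for a sufficiently large constant
$c_1$. Together with \eqref{Z}, this gives the grand canonical
partition function of the curved capacitor.

The area term depends neither on the shape nor on the gap profile,
although the capacity $C=(1+O(\ve^2))\int d\cA/\ve h$ does. The
logarithmic term is topological when the gap is constant. For a sphere
of mean radius $R$ and constant gap, the known determinant
$\exp(\half-4\zeta'(-1))$ of the Laplacian on the unit sphere
\cite{OPS} gives
\begin{equation}
S'=6\zeta(3)\frac{R^2}{\beta^2}+\frac23\ln\frac\beta R
-\frac{11}{12}+2\zeta'(-1)+O(\mathcal R).
\end{equation}

\section{Rough vacuum capacitor}
\label{sec:rough}

We turn to plates that have structure on scales shorter than the
thermal wavelength. The electrostatic field may now have zeros, and no
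amplitude or slope is assumed to be small.

\subsection{Bloch modes}

Let $\Omega\subset T^2\times\mathbb R$ be any capacitor, with volume
$V$ and capacity $C$, contained in a slab of height $D$. In this and
the next two subsections, $\cA$ is the area of $T^2$. We repeat
$\Omega$ periodically and compute thermodynamic quantities per cell,
as limits for $n\times n$ cells with $n\to\infty$.

The modes are $e^{ik\cdot x}A$, with $A$ periodic and $k$ a horizontal
vector in the first Brillouin zone BZ. Denote their frequencies by
$\omega_0(k)\leq\omega_1(k)\leq\dots$, and define on $X$
\begin{equation}
\cD_kA=\cD_0A+iV_kA,\quad
\cD_0A=(\nabla\times A,\nabla\cdot A),\quad
V_kA=(k\times A,k\cdot A).
\end{equation}
As for \eqref{hodge}, the eigenvalues of the form $\|\cD_kA\|^2$ are
the $\omega_j(k)^2$ and the Dirichlet eigenvalues at momentum $k$. The
latter are at least $\pi^2/D^2$. Since $\|V_kA\|=|k|\,\|A\|$, the
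square roots of the ordered eigenvalues are Lipschitz in $k$ with
constant one. By Weyl's law at $k=0$, their counting function is
therefore polynomially bounded, uniformly on BZ.

There is no zero mode for $k\neq0$. Indeed, in the argument of section
\ref{sec:thermo}, $\psi$ now acquires the factor $e^{ik\cdot y}$ under
a lattice translation $y$, which forces its constant value on the
upper conductor to vanish. By compactness of BZ, all frequencies are
bounded below by a positive constant, except for $\omega_0(k)$ near
$k=0$. This single gapless band emanates from the charged zero mode
$e=\nabla u/\sqrt C$.

Its slope is found by perturbation theory at the bottom of the
spectrum, in the manner of \cite{BS}. The range of $\cD_0$ is closed
and equal to $(\nabla\times\Hc)\oplus L^2$, because the Dirichlet
problem is solvable for any source. The squared distance from $V_ke$
to this range is the quadratic form
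\begin{equation}
M(k)=M^{ab}k_ak_b=\frac1C\,\min_{w\in\Hc}
\big\|k\times\nabla u+\nabla\times w\big\|^2 . \label{M}
\end{equation}
The minimization is a magnetostatic problem in one cell.

Choose $w\in X$ orthogonal to $e$ and minimizing
$\|\cD_0w+iV_ke\|$. Then $\|w\|=O(|k|)$, since $\cD_0$ has a gap on
the complement of $e$. For small $k$, the trial field $e+w$ gives
$\omega_0(k)\leq\sqrt{M(k)}+O(|k|^2)$. Conversely, write the
normalized lowest eigenfield as $A=c_0e+w$, with $w$ orthogonal to
$e$. From $\omega_0(k)=O(|k|)$, one gets $\|\cD_0w\|=O(|k|)$. Hence
$\|w\|=O(|k|)$ and $|c_0|=1+O(|k|^2)$, so that
\begin{equation}
\omega_0(k)\geq\|\cD_0w+ic_0V_ke\|-|k|\,\|w\|
\geq\sqrt{M(k)}-O(|k|^2).
\end{equation}
A simple isolated eigenvalue is analytic in $k$ \cite{Kato}, and
complex conjugation shows that it is even. Therefore
\begin{equation}
\omega_0(k)^2=M(k)+O(|k|^4). \label{band}
\end{equation}

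The form $M$ can be bounded on both sides. Taking $w=0$ in \eqref{M}
gives
\begin{equation}
M(k)\leq|k|^2-\frac1C\,\|k\cdot\nabla u\|^2. \label{Mup}
\end{equation}
Next, let $v$ be a constant horizontal unit vector orthogonal to
$k$. One has $\int v\cdot\nabla\times w=0$ for $w\in\Hc$. Moreover,
$\int\partial_zu=\cA$, as is seen by extending $u$ by $0$ and $1$ into
the conductors. The integral of $v\cdot(k\times\nabla u+\nabla\times w)$
is thus $\pm\cA|k|$, and the Cauchy-Schwarz inequality gives
\begin{equation}
M(k)\geq\frac{\cA^2}{CV}\,|k|^2. \label{Mlow}
\end{equation}

\subsection{Partition function}

For $n\times n$ cells, the capacity is $n^2C$ and the logarithmic term
in \eqref{Z} is $O(\ln n)$. The oscillator sums are Riemann sums over
BZ with the zero mode removed. By \eqref{band} and \eqref{Mlow}, their
only singularity is logarithmic. Per cell, they thus converge to
\begin{equation}
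\cA\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\sum_{j\geq0}
F\big(\beta\omega_j(k)\big),\qquad F=f,\sigma. \label{BZ}
\end{equation}
For $\beta\to\infty$, everything but the lowest band near $k=0$ is
exponentially small. There, $\omega_0=\sqrt{M(k)}\,(1+O(|k|^2))$.
Because $|xF'(x)|$ is bounded by a multiple of $e^{-x/2}$, replacing
$\omega_0$ by $\sqrt{M(k)}$ costs at most a multiple of
$\int d^2k\,|k|^2e^{-c\beta|k|}=O(\beta^{-4})$. After extending the
integral to the plane and making a linear change of variables, we find
per cell
\begin{equation}
\boxed{\begin{aligned}
\ln Z&=\half\beta C\mu^2+\nu\,\frac{\zeta(3)}{2\pi}\frac{\cA}{\beta^2}
+O(\beta^{-4}),\\
S&=\nu\,\frac{3\zeta(3)}{2\pi}\frac{\cA}{\beta^2}+O(\beta^{-4}),
\qquad \nu=(\det M^{ab})^{-1/2}.
\end{aligned}} \label{rough}
\end{equation}

\subsection{Extremality of flat plates}

Let $\tau$ be the fraction of the electrostatic energy carried by the
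horizontal components of the field,
\begin{equation}
\tau=\frac1C\int_\Omega d^3x\,
\big[(\partial_xu)^2+(\partial_yu)^2\big].
\end{equation}
By \eqref{Mup}, $2\sqrt{\det M}\leq{\rm tr}\,M\leq2-\tau$. Together
with \eqref{Mlow}, this gives
\begin{equation}
\boxed{\ 1\ \leq\ \frac{1}{1-\tau/2}\ \leq\ \nu\ \leq\
\frac{CV}{\cA^2}\ } \label{bounds}
\end{equation}
If $\nu=1$, then $\tau=0$. The harmonic function $u$ is then an affine
function of $z$, and the plates are horizontal planes. Conversely,
flat plates have $CV=\cA^2$ and hence $\nu=1$. Every other periodic
capacitor thus has a strictly larger area coefficient.

The coefficient can be computed for ridged plates, that is, for a
rectangular torus and $\Omega$ invariant under translations in
$y$. The field $\hat y\times\nabla u$ is then curl-free, and hence
orthogonal to all $\nabla\times w$. This gives $M^{yy}=1$, and
$M^{xy}=0$ follows because $|k|^2-M(k)$ is non-negative. For
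$k=\hat x$, one has $k\times\nabla u=-\partial_zu\,\hat y$. On the
cross-section, solve $\Delta\psi=\partial_zu-\cA/V$ with Neumann
conditions, which is possible because the source has zero mean. The
field $w=\hat y\times\nabla\psi$ is normal to the plates and has curl
$\hat y\,\Delta\psi$, so it saturates \eqref{Mlow}. It follows that
\begin{equation}
\nu=\frac{\sqrt{CV}}{\cA},\qquad
S=\frac{3\zeta(3)}{2\pi}\frac{\sqrt{CV}}{\beta^2}+O(\beta^{-4}).
\label{ridged}
\end{equation}
For such plates, the entropy is fixed by the volume and the
coefficient of the Gibbons-Hawking term.

As an example, take $0\leq z\leq d(1+t\cos x)$ with $0\leq t<1$. Then
$V=\cA d$, while $C\geq\|\partial_zu\|^2\geq\cA/(d\sqrt{1-t^2})$.
Hence $\nu\geq(1-t^2)^{-1/4}$. Since $C$ is continuous in $t$ and
$\nu=1$ at $t=0$, every value $\nu\in[1,\infty)$ occurs.

There is also a lower bound at all temperatures. It expresses the
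familiar fact that energy does not travel faster than light. Let
$k=t\hat k$ with $|\hat k|=1$. The forms $\|\cD_kA\|^2$ are polynomial
in $t$, and have a fixed domain and compact resolvent. Their
eigenvalues and normalized eigenfields can therefore be chosen real
analytic for all real $t$, and the Feynman-Hellmann formula holds
(\cite{Kato}, chapter VII, sections 3 and 4). Let $(\rho(t),A_t)$ be
the branch that starts from $(0,e)$. For small $t$, one has
$\rho<\pi^2/D^2$, so that $(\nabla+ik)\cdot A_t=0$. By analyticity,
this holds for all $t$, and the whole branch consists of photon
modes. Furthermore,
\begin{equation}
|\rho'|=2\,\big|{\rm Re}\,\langle\cD_kA_t,iV_{\hat k}A_t\rangle\big|
\leq2\sqrt\rho .
\end{equation}
Hence $\omega_0(k)\leq|k|$ throughout BZ. By \eqref{BZ}, the entropy
per cell satisfies
\begin{equation}
S\geq\cA\int_{\rm BZ}\frac{d^2k}{(2\pi)^2}\,\sigma(\beta|k|)
\qquad\text{for all }\beta>0. \label{debye}
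\end{equation}
The right hand side depends only on the lattice, and is asymptotic to
\eqref{flat} at low temperature.

\subsection{Non-periodic plates}

The lower bound on the area coefficient does not rely on
periodicity. Let $\Omega_n$ be any sequence of capacitors in
$\mathbb R^3$ lying within a distance $r_n\to0$ of a smooth closed
connected surface $\Sigma$ of area $\cA$. Let $\varpi$ be the normal
projection onto $\Sigma$. The only assumption is that the
electrostatic energy spreads over the whole surface: the projections
of the measures $C_n^{-1}|\nabla u_n|^2d^3x$ converge weakly to
$\varrho\,d\cA$, with $\varrho$ continuous and positive.

For smooth $\phi$ on $\Sigma$, the field
$A=(\phi\circ\varpi)\nabla u_n/\sqrt{C_n}$ belongs to $X$. Since
$\nabla u_n$ is free of both curl and divergence, the form
\eqref{hodge} is
\begin{equation}
\frac1{C_n}\int d^3x\,|\nabla(\phi\circ\varpi)|^2|\nabla u_n|^2
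\ \longrightarrow\ \int_\Sigma d\cA\,\varrho\,|\nabla\phi|^2,
\end{equation}
while $\|A\|^2\to\int d\cA\,\varrho\,\phi^2$. Let $\lambda_j(\varrho)$
be the min-max values of the ratio of these two limits. The Dirichlet
eigenvalues of $\Omega_n$ are at least $c/r_n^2$, so they eventually
exceed any fixed bound. The min-max principle thus gives
$\limsup_n\omega_j(\Omega_n)^2\leq\lambda_j(\varrho)$, and Fatou's
lemma gives
$\liminf_nS'_n\geq\sum_{j\geq1}\sigma(\beta\sqrt{\lambda_j(\varrho)})$.
Uniform approximation of $\varrho$ by a smooth function $1/h$ changes
all $\lambda_j(\varrho)$ by a factor arbitrarily close to one. By
\eqref{mellin}, we conclude that
\begin{equation}
\liminf_{\beta\to0}\ \liminf_{n\to\infty}\ \beta^2S'_n(\beta)
\geq\frac{3\zeta(3)}{2\pi}\,\cA .
\end{equation}
Equality is attained by the smooth capacitors of section
\ref{sec:curved}.

\section{Discussion and perspectives}
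\label{sec:disc}

Three features of the flat computation have different degrees of
generality. The existence of gapless modes is topological, since they
originate from the zero mode conjugate to the charge. The coefficient
\eqref{flat} is unaffected by curvature and by variations of the gap
on scales longer than the thermal wavelength. It is however increased
by any periodic structure on shorter scales. In this model, a
universal coefficient thus requires smooth plates, and in general the
flat value is a sharp lower bound.

The area laws concern thermal wavelengths that are long compared to
the gap. In the opposite regime, the volume term dominates and the
term in $\cA/\beta^2$ is known to cancel \cite{BD,AB}. We have treated
ideal conductors only. The condition $A\in\Hc$ also excludes static
magnetic fluxes around handles of $\Omega$, which would have to be
added as separate sectors.

The proof of \eqref{main} uses only the Riemannian structure of
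$\Omega$. By conformal invariance of Maxwell's theory, it applies to
capacitors in static spacetimes through the optical metric, including
those surrounding a black hole. Whether linearized gravity admits an
analogue of \eqref{split}, with the Newtonian field in the role of
$\nabla u$, remains open.

\appendix

\section{Electrostatics of a thin gap}
\label{app:thin}

Near $\Sigma$, the Euclidean metric is $ds^2+g_s$, where
$g_s=g+2sK+O(s^2)$ and $K$ is the second fundamental form. Let
$t=s/\ve h\in[-\half,\half]$. Derivatives along $\Sigma$ at fixed $s$
become $\partial_a-t(\partial_a\ln h)\partial_t$, so that
\begin{equation}
\ve^2h^2\Delta=\partial_t^2+\ve h\,({\rm tr}K)\,\partial_t+\ve^2R_\ve ,
\end{equation}
where $R_\ve$ is a second order operator with coefficients smooth in
$(x,t,\ve)$. A formal solution $u=\sum_i\ve^iu_i$ is obtained by
solving at each order an equation for $\partial_t^2u_i$, with
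$u_i=0$ at $t=\pm\half$ for $i\geq1$. The first terms are
\begin{equation}
u_0=t+\half,\qquad u_1=\half h\,({\rm tr}K)\big(\tfrac14-t^2\big).
\end{equation}
Truncation at order $i_0$ leaves a source $O(\ve^{i_0+1})$ in all
$C^k$ norms in $(x,t)$. For small $\ve$, one has
$\ve^2h^2\Delta(\tfrac14-t^2)\leq-1$. The maximum principle then
bounds the error in $u$ by $O(\ve^{i_0+1})$. Schauder estimates on
balls with radius of order $\ve$, whose rescaled boundaries are
uniformly smooth, bound $k$ derivatives of the error by
$O(\ve^{i_0+1-k})$. Since $i_0$ is arbitrary,
$u=u_0+\ve u_1+O(\ve^2)$ in every $C^k$ norm in $(x,t)$.

The gradient of $u$ along $\Sigma$ is $O(1)$, and thus
\begin{equation}
|\nabla u|=\frac1{\ve h}\big(1-\ve h\,t\,{\rm tr}K+O(\ve^2)\big).
\label{gradu}
\end{equation}
The components of $\nabla u/|\nabla u|^2$ are $O(\ve^2)$ along
$\Sigma$ and $1+O(\ve)$ along $t$, also in $C^1$. At potential $u$,
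the field line that starts over $x$ therefore lies over $x+O(\ve^2)$,
at height $s=\ve h(u-\half)+O(\ve^2)$. Both estimates may be
differentiated once in $x$. Pulling back $ds^2+g_s$ gives
\begin{equation}
g_u=g+2\ve h\,(u-\half)K+O(\ve^2). \label{gu}
\end{equation}
The linear term has zero mean in $u$, which proves the statements
about $\gamma$, $\bar g$ and $\delta$ in \eqref{thin}. In
$dm=|\nabla u|\sqrt{\det g_u}\,d^2x$, the linear terms of
\eqref{gradu} and \eqref{gu} cancel. Finally, $\kappa=1+O(\ve)$ and
$N=\ve h(1+O(\ve))$, which gives $\Lambda$.

\section{Thermal sums}
\label{app:sums}

\subsection{Modes above the gap}

The $\omega_j^2$ are the min-max values of
$\|dA\|^2/\inf_{\psi\in H^1_0}\|A-d\psi\|^2$ on $\Hc/dH^1_0$. The
metric enters only through the norms. Uniformly equivalent metrics
thus have uniformly comparable frequencies, as observed by Dodziuk
\cite{Dodziuk}. In the coordinates $(x,t)$, the metric of $\Omega_\ve$
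is equivalent to $g+\ve^2dt^2$, uniformly in $\ve$.

For this product metric, each squared frequency is the sum of a
Laplace eigenvalue of $\Sigma$ and of $(\pi n/\ve)^2$, $n\geq0$. Each
such pair occurs at most $\max(2,2-\chi)$ times \cite{FP}. By Weyl's
law on $\Sigma$, the number of frequencies of $\Omega_\ve$ below
$\omega$ is $O((1+\omega^2)(1+\ve\omega))$. This is $O(\ve\omega^3)$
for $\omega\geq\Lambda/\sqrt2$. When $\beta\geq\ve$, one has
$F(\beta\omega)=O(e^{-\beta\omega/2})$ in this range, and hence
\begin{equation}
\sum_{\omega_j>\Lambda/\sqrt2}F(\beta\omega_j)
=O\Big(\ve\beta\int_{\Lambda/\sqrt2}^\infty d\omega\,
\omega^3e^{-\beta\omega/2}\Big)
=O\big(\beta^{-2}e^{-c\beta/\ve}\big).
\end{equation}

\subsection{Scalar field on a closed surface}

The following computation is standard, see e.g.~\cite{DK}. Under
$\phi\mapsto h^{-1/2}\phi$, the operator $L$ becomes $-\Delta_g+U$ on
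$L^2(\Sigma,d\cA)$, where $U=h^{1/2}\Delta_gh^{-1/2}$. An integration
by parts gives $\int U=\frac14\int|\nabla\ln h|^2$. The heat trace has
an expansion in integer powers of $t$ \cite{Vassilevich}, which starts
with
\begin{equation}
{\rm Tr}\,e^{-tL}=\frac{\cA}{4\pi t}+\frac\chi6
-\frac1{4\pi}\int_\Sigma d\cA\,U+O(t).
\end{equation}
It follows that the only pole of $\zeta_L(z)$ is at $z=1$, with
residue $\cA/4\pi$. After removal of the zero mode, $\zeta_L(0)$ is
given by \eqref{zeta0}. In addition, $\Gamma(z)\zeta_L(z)$ is bounded
in vertical strips away from its poles.

Mellin inversion gives
\begin{equation}
\sum_{j\geq1}f\Big(\beta\sqrt{\hat\lambda_j}\Big)
=\int_{{\rm Re}\,z=3}\frac{dz}{2\pi i}\,
\Gamma(z)\,\zeta(z+1)\,\zeta_L(z/2)\,\beta^{-z}.
\end{equation}
For $\sigma$, the integrand has an additional factor $1+z$. By
Stirling's formula, both integrands decay exponentially in vertical
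strips, so that the contour can be moved to ${\rm Re}\,z=-3/2$. There
is a simple pole at $z=2$, and a double pole at $z=0$, where
$\Gamma(z)\zeta(z+1)=z^{-2}+O(1)$. The pole at $z=-1$ and the
remaining integral are $O(\beta)$. For bounded $\beta$, one thus finds
\begin{equation}
\begin{aligned}
\sum_{j\geq1}f\Big(\beta\sqrt{\hat\lambda_j}\Big)
&=\frac{\zeta(3)\cA}{2\pi\beta^2}-\zeta_L(0)\ln\beta
+\half\zeta_L'(0)+O(\beta),\\
\sum_{j\geq1}\sigma\Big(\beta\sqrt{\hat\lambda_j}\Big)
&=\frac{3\zeta(3)\cA}{2\pi\beta^2}-\zeta_L(0)(\ln\beta-1)
+\half\zeta_L'(0)+O(\beta).
\end{aligned}\label{mellin}
\end{equation}

\begin{thebibliography}{99}

\bibitem{Barnich} G.~Barnich, ``Black hole entropy from nonproper gauge
degrees of freedom: The charged vacuum capacitor,'' Phys. Rev. D
\textbf{99} (2019) 026007, arXiv:1806.00549.

\bibitem{GH} G.~W.~Gibbons and S.~W.~Hawking, ``Action integrals and
partition functions in quantum gravity,'' Phys. Rev. D \textbf{15}
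(1977) 2752.

\bibitem{BB} G.~Barnich and M.~Bonte, ``Soft degrees of freedom,
Gibbons-Hawking contribution and entropy from Casimir effect,''
arXiv:1912.12698.

\bibitem{AB} F.~Alessio and G.~Barnich, ``Modular invariance in finite
temperature Casimir effect,'' JHEP \textbf{10} (2020) 134,
arXiv:2007.13334.

\bibitem{ABB} F.~Alessio, G.~Barnich and M.~Bonte, ``Gravitons in a
Casimir box,'' arXiv:2011.14432.

\bibitem{FP} F.~Ferraresso and L.~Provenzano, ``A note on the Maxwell's
eigenvalues on thin sets,'' arXiv:2510.01846.

\bibitem{Teo} L.~P.~Teo, ``Casimir interaction of concentric spheres at
finite temperature,'' arXiv:1105.2400.

\bibitem{MT} T.~Madden and W.~Thompson, ``Low-frequency electromagnetic
oscillations of the Earth-ionosphere cavity,'' Rev. Geophys.
\textbf{3} (1965) 211.

\bibitem{FV} B.~Fischer and G.~Valerio, ``Quasi-static homogenization of
glide-symmetric holey parallel-plate waveguides with ultra-wideband
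validity,'' hal-03427816.

\bibitem{FLM} C.~D.~Fosco, F.~C.~Lombardo and F.~D.~Mazzitelli, ``Casimir
free energy at high temperatures: Grounded vs isolated conductors,''
arXiv:1605.00720.

\bibitem{DW} W.~Donnelly and A.~C.~Wall, ``Unitarity of Maxwell theory on
curved spacetimes in the covariant formalism,'' arXiv:1303.1885.

\bibitem{Weber} C.~Weber, ``A local compactness theorem for Maxwell's
equations,'' Math. Methods Appl. Sci. \textbf{2} (1980) 12.

\bibitem{EV} V.~Eijkhout and P.~Vassilevski, ``The role of the
strengthened Cauchy-Buniakowskii-Schwarz inequality in multilevel
methods,'' SIAM Rev. \textbf{33} (1991) 405.

\bibitem{OPS} B.~Osgood, R.~Phillips and P.~Sarnak, ``Extremals of
determinants of Laplacians,'' J. Funct. Anal. \textbf{80} (1988) 148.

\bibitem{BS} M.~Sh.~Birman and T.~A.~Suslina, ``Second order periodic
differential operators. Threshold properties and homogenization,''
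St. Petersburg Math. J. \textbf{15} (2004) 639.

\bibitem{Kato} T.~Kato, \emph{Perturbation Theory for Linear Operators},
2nd ed., Springer, 1976.

\bibitem{BD} R.~Balian and B.~Duplantier, ``Electromagnetic waves near
perfect conductors. I. Multiple scattering expansions. Distribution of
modes,'' Annals Phys. \textbf{104} (1977) 300.

\bibitem{Dodziuk} J.~Dodziuk, ``Eigenvalues of the Laplacian on forms,''
Proc. Amer. Math. Soc. \textbf{85} (1982) 437.

\bibitem{DK} J.~S.~Dowker and G.~Kennedy, ``Finite temperature and
boundary effects in static space-times,'' J. Phys. A \textbf{11}
(1978) 895.

\bibitem{Vassilevich} D.~V.~Vassilevich, ``Heat kernel expansion: user's
manual,'' Phys. Rept. \textbf{388} (2003) 279.

\end{thebibliography}

\end{document}
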